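\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{example}{Example}

\newcommand{\Aa}{\mathcal A}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Ss}{\mathcal S}
\newcommand{\del}{\backslash}
\DeclareMathOperator{\PG}{PG}

\begin{document}

\title[Highly connected matroids far from frame]{Tutte-Connected Matroids with Clique Minors That Are Far from Frame}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Geelen, Gerards, and Whittle conjectured that a highly vertically connected matroid omitting a fixed uniform minor is within a bounded number of lifts and projections of a frame matroid, the dual of one, or a matroid representable over a small field.
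Since work of Grace and van Zwam, the corresponding statements over finite fields have assumed either high Tutte connectivity or a large clique minor.
We show that for general matroids the conclusion fails even under both of these stronger hypotheses.
For each $k$ we construct a $k$-connected matroid with an $M(K_k)$-minor, no $U_{5,9}$-minor, and no rank-5 projective geometry minor, whose rank function differs somewhere by more than $k$ from that of every quasi-graphic matroid, every dual of a quasi-graphic matroid, and every matroid representable over a field.

The construction adapts the proper tripartitions of Bowler, Funk, and Slilaty, in which incompatible rules coexist because the cycles they govern always meet.
We allow the theta property itself to fail, but only on thetas that meet every cycle.
The frame matroid then no longer exists, but its Higgs lift does.
\end{abstract}

\maketitle

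{
  \hypersetup{hidelinks}
  \tableofcontents
}

\section{Context and motivation}

The structure theory of Geelen, Gerards, and Whittle \cite{GGW15} predicts that a highly connected matroid has only three ways to avoid a given uniform minor.
It may be close to a frame matroid, close to the dual of a frame matroid, or close to a matroid representable over a small field.
Closeness is measured as follows.
If $e$ is an element of a matroid $K$, then $K/e$ is an \emph{elementary projection} of $K \del e$, and $K \del e$ is an \emph{elementary lift} of $K/e$.
The \emph{distance} between two matroids on the same ground set is the least number of such steps leading from one to the other.
The prediction is Conjecture 9.1 of \cite{GGW15}; we give the formulation of Geelen and Nelson.

\begin{conjecture}[{\cite[Conjecture 1.7]{GN}}] \label{conj:GGW}
For each $s \geq 4$ there is an integer $k$ such that every vertically $k$-connected matroid with no $U_{s,2s}$-minor is at distance at most $k$ from a matroid $N$ for which either $N$ or $N^*$ is frame, or $N$ is representable over a field over which $U_{s,2s}$ is not.
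\end{conjecture}

Geelen and Nelson \cite{GN} proved structure theorems of this kind for matroids having a projective geometry or a clique as a spanning restriction.
In particular, a matroid with a spanning clique restriction and no large uniform or projective geometry minor is at bounded distance from a frame matroid.

Vertical connectivity has since proved to be a weak hypothesis.
Grace and van Zwam \cite{GvZ} modified the duals of cubic graphs to obtain highly vertically connected dyadic matroids that contradict the finite-field statement on which Conjecture \ref{conj:GGW} was modelled.
Their matroids are ternary, so they satisfy Conjecture \ref{conj:GGW}, but they show where the hypothesis needs repair.
The replacements proposed in \cite[Section 4]{GvZ} assume either high connectivity in Tutte's sense or, up to duality, a large clique minor.
Making both repairs to Conjecture \ref{conj:GGW} leaves the following question.

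\begin{question} \label{q:repaired}
Does the conclusion of Conjecture \ref{conj:GGW} hold for the $k$-connected matroids that have an $M(K_k)$-minor and no $U_{s,2s}$-minor?
\end{question}

One could weaken the question further by allowing more outcomes, and the quasi-graphic matroids of \cite{GGW18} are the obvious candidates.
Our main result is that none of these changes is enough.

\begin{theorem} \label{thm:main}
For every positive integer $k$ there is a matroid $M$, with at least $2k$ elements, for which the following hold.
\begin{enumerate}
\item $M$ is $k$-connected and has an $M(K_k)$-minor.
\item $M$ has no $U_{5,9}$-minor, and no $\PG(4,q)$-minor for any $q$.
\item If $N$ is a matroid on $E(M)$ that is quasi-graphic, or the dual of a quasi-graphic matroid, or representable over some field, then $|r_M(X)-r_N(X)|>k$ for some $X \subseteq E(M)$.
\end{enumerate}
\end{theorem}

An elementary lift or projection changes the rank of each set by at most one, and frame matroids are quasi-graphic.
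So the answer to Question \ref{q:repaired} is no for every $s \geq 5$, and Conjecture \ref{conj:GGW} fails with it.
Theorem \ref{thm:main} also shows that the spanning clique in the theorem of Geelen and Nelson cannot be replaced by a large clique minor together with high connectivity.
Our matroids are not representable, so they say nothing against the finite-field statements in \cite{GvZ}, or against Conjecture \ref{conj:GGW} for representable matroids.

\subsection{Frame and quasi-graphic matroids}

We follow Oxley \cite{Oxley} for matroid terminology, and identify a cycle with its edge set when convenient.
Cycles are \emph{disjoint} if they have no common vertex.
A \emph{theta} is the union of three internally disjoint paths with the same two distinct ends.
A collection $\Bb$ of cycles has the \emph{theta property} if no theta has exactly two of its three cycles in $\Bb$.
Zaslavsky \cite{Zas} showed that such a collection defines the \emph{frame matroid} $F(H,\Bb)$ on the edges of a graph $H$.
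The rank of $X$ in this matroid is $|V(H)|$ minus the number of components of $(V(H),X)$ that have all their cycles in $\Bb$.

A graph $H$ with edge set $E(N)$ is a \emph{framework} for a matroid $N$ if
\begin{itemize}
\item no component of $H$ has rank greater than its number of vertices,
\item for each vertex $v$, no non-loop edge at $v$ is spanned by $E(H-v)$, and
\item each circuit of $N$ forms a subgraph with at most two components.
\end{itemize}
The matroids that have frameworks are \emph{quasi-graphic}.
We need two results about them.

\begin{lemma}[{\cite[Lemmas 2.5 and 2.6]{GGW18}}] \label{lem:GGW}
Let $H$ be a framework for $N$. Then the forests of $H$ are independent in $N$, and no subgraph of $H$ has rank greater than its number of vertices.
\end{lemma}

It follows that each subgraph of $H$ is a framework for the corresponding restriction of $N$.
The second result is the description of quasi-graphic matroids by Bowler, Funk, and Slilaty. We state only the cases of their rank formula that we use.

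\begin{theorem}[{\cite[Theorem 1.2, Lemma 2.6, Corollary 4.7]{BFS}}] \label{thm:BFS}
Every connected quasi-graphic matroid has a connected framework.
If $H$ is a connected framework for a matroid $N$, then the cycles of $H$ have a partition $(\Bb,\Ll,\Ff)$ with the following properties.
\begin{enumerate}
\item $\Bb$ has the theta property.
\item No cycle in $\Ll$ is disjoint from a cycle in $\Ff$.
\item Let $X$ be the union of $t$ disjoint cycles. Then $r_N(X)=|X|-t$ if they all lie in $\Bb$; $r_N(X)=|X|$ if they all lie in $\Ff$; and $r_N(X) \leq |X|-t+1$ if none lies in $\Ff$.
\end{enumerate}
\end{theorem}

\subsection{Cycles that meet everything}

Conversely, it is shown in \cite{BFS} that every partition satisfying (1) and (2) defines a matroid, in which the cycles of $\Ll$ behave as in a lifted-graphic matroid and those of $\Ff$ as in a frame matroid.
The two behaviours conflict, but the conflict is exposed only by a disjoint pair of cycles, one of each kind, and (2) says that there is no such pair.
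The torus examples in \cite[Section 3]{BFS} show that a hidden conflict can survive the deletion of any bounded number of vertices.
Spanning pairs of cycles are used in a related way in \cite{CG,CW}.

We apply this principle one rank higher, to the theta property itself.
Take any collection of cycles, write down the rank formula of a frame matroid, and add one to it wherever cardinality allows.
A theta on which the theta property fails is then exposed only in the presence of another cycle.
In Section \ref{sec:proper} we show that if no such cycle is available, then the formula defines a matroid.

In Section \ref{sec:examples} we place many of these hidden failures in a highly connected graph of large girth.
Each is carried by a wheel whose faces cannot be biased consistently.
That the faces of a disc force the bias of its boundary is a familiar device; see for instance \cite{DFP}.
In Section \ref{sec:distance} we show that a nearby quasi-graphic or representable matroid would yield a consistent bias on the faces of one of our wheels.

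\section{Proper collections of cycles} \label{sec:proper}

Throughout this section $G=(V,E)$ is a simple graph with $n$ vertices, $r_G$ is the rank function of its cycle matroid, and $\Aa$ is a collection of cycles of $G$.
Call a subgraph \emph{pure} if all its cycles are in $\Aa$, and \emph{impure} otherwise.
For $X \subseteq E$ let $b(X)$ be the number of pure components of $(V,X)$, isolated vertices included, and put
\[
\rho(X)=n-b(X), \qquad r(X)=\min\{|X|,\ \rho(X)+1\}.
\]
Adding an edge $e$ to $X$ increases $\rho$ by $0$ or $1$. The increase is $0$ precisely when either
\begin{itemize}
\item each end of $e$ is in an impure component of $(V,X)$, or
\item both ends of $e$ are in one pure component $K$, and $K+e$ is pure.
\end{itemize}
In particular $\rho(X) \leq |X|$, so
\begin{equation} \label{eq:sandwich}
r_G(X) \leq \rho(X) \leq r(X) \leq \rho(X)+1 .
\end{equation}

\subsection{Faulty thetas}

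A theta is \emph{faulty} if exactly two of its cycles are in $\Aa$.
Let us say that $\Aa$ is \emph{proper} if every faulty theta $\Theta$ satisfies the following.
\begin{enumerate}
\item[{\scshape (p1)}] $\Theta$ meets every cycle of $G$.
\item[{\scshape (p2)}] $\Theta$ has a cycle $C \in \Aa$ such that, for each edge $f$ of $\Theta$ outside $C$, no pure subgraph containing $\Theta-f$ has a cycle other than $C$.
\end{enumerate}

\begin{theorem} \label{thm:matroid}
If $\Aa$ is proper, then $r$ is the rank function of a matroid on $E$.
\end{theorem}

\begin{proof}
Clearly $r(\emptyset)=0$ and $r(X) \leq r(X+e) \leq r(X)+1$.
By the local form of the rank axioms, it remains to rule out a set $X$ and distinct edges $e,f \notin X$ with
\[
r(X)=r(X+e)=r(X+f)<r(X+e+f).
\]
Suppose these exist.
As $r(X+e) \leq |X|$, we have $r(X+e)=\rho(X+e)+1 \geq \rho(X)+1 \geq r(X)$, with equality throughout.
The same holds for $f$. Hence
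\[
\rho(X)=\rho(X+e)=\rho(X+f)<\rho(X+e+f) \quad \text{and} \quad \rho(X)<|X|.
\]
If each end of $f$ were in an impure component of $(V,X)$, then adding $f$ to $X+e$ would not increase $\rho$.
So both ends of $f$ are in a pure component $K$ of $(V,X)$, and $K+f$ is pure.
For the same reason $K$ is not a component of $(V,X+e)$.
Thus both ends of $e$ are in $K$ and $K+e$ is pure, while $K+e+f$ is impure.

Let $Z \notin \Aa$ be a cycle in $K+e+f$. It contains both $e$ and $f$.
Since $K$ is connected, it contains a path $R$ that joins the two components of $Z-e-f$ and meets $Z$ only in its ends.
Then $\Theta=Z \cup R$ is a theta whose other two cycles lie in $K+e$ and $K+f$, respectively. So $\Theta$ is faulty.
Let $C$ be the cycle given by {\scshape (p2)}. By symmetry we may assume that $C$ contains $e$ and not $f$.
The pure subgraph $K+e$ contains $\Theta-f$, so $C$ is its only cycle, and $K$ is a tree.
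The other components of $(V,X)$ avoid $\Theta$, so by {\scshape (p1)} they are trees too.
But then $\rho(X)=|X|$, a contradiction.
\end{proof}

We write $M^+(G,\Aa)$ for this matroid.
When there are no faulty thetas, $\rho$ is the rank function of $F(G,\Aa)$, and $M^+(G,\Aa)$ is its Higgs lift.
By {\scshape (p1)}, deleting the vertices of any one cycle brings us to this case.
This is why our examples will have large girth.

\subsection{Minors}

For the rest of this section $\Aa$ is proper and $M=M^+(G,\Aa)$.
We assume that $G$ is connected and impure, with more than $n$ edges, so that $r(M)=n+1$.

\begin{lemma} \label{lem:excluded}
Every rank-$5$ minor of $M$ has a cocircuit containing at most half of its elements.
In particular, $M$ has no $U_{5,9}$-minor and no $\PG(4,q)$-minor.
\end{lemma}

\begin{proof}
Write the minor as $M/C \del D$ with $C$ independent and $D$ coindependent, and let $E'$ be its ground set.
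Then $|C|=n-4$, so at least four components of $(V,C)$ are trees.
For such a tree $T$, let $X_T$ be the set of edges in $E'$ with an end in $T$.
Then $T$ is a pure component of $(V, C \cup (E'-X_T))$, so $r(C \cup (E'-X_T)) \leq n<r(M)$.
Hence $X_T$ contains a cocircuit of the minor.
No edge is in more than two of the sets $X_T$, so one of them has size at most $|E'|/2$.

The cocircuits of $U_{5,9}$ have five elements, and those of $\PG(4,q)$ have $q^4$ elements. In both cases this is more than half of the ground set.
\end{proof}

\begin{lemma} \label{lem:clique}
If $G$ has a pure subgraph with a $K_{t+3}$-minor, then $M$ has an $M(K_t)$-minor.
\end{lemma}

\begin{proof}
Such a subgraph contains a cycle $Z$ and, disjoint from $Z$, a subgraph $J'$ with a $K_t$-minor.
For $X \subseteq E(J')$ we have $\rho(X \cup Z)=r_G(X)+|Z|-1$, so $r(X \cup Z)=r_G(X)+|Z|$.
Thus $(M/Z)|E(J')=M(J')$.
\end{proof}

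\subsection{Connectivity}

Put $\lambda(X)=r(X)+r(E-X)-r(M)$.
Recall that $M$ is \emph{$t$-connected} if $\lambda(X) \geq \min\{|X|,|E-X|,t-1\}$ for all $X \subseteq E$.

\begin{lemma} \label{lem:connectivity}
Let $t \geq 2$. Suppose that $G$ is $(t+2)$-connected, has girth at least $t+2$, and has $t+1$ disjoint cycles outside $\Aa$. Then $M$ is $t$-connected.
\end{lemma}

\begin{proof}
Assume $|X| \leq |E-X|$.
If $|X| \leq t$, then $X$ is a forest, while $(V,E-X)$ is connected and impure and has more than $n$ edges. So $\lambda(X)=|X|$.
Now suppose $|X|>t$.
The cycle matroid of a $(t+2)$-connected graph of girth at least $t+2$ is $(t+2)$-connected \cite[Section 8.6]{Oxley}.
So by (\ref{eq:sandwich}),
\[
\lambda(X) \geq r_G(X)+r_G(E-X)-(n-1)-2 \geq t-1 . \qedhere
\]
\end{proof}

\section{Examples} \label{sec:examples}

We begin with the collection of cycles from which our matroids are assembled.

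\begin{example} \label{ex:wheel}
Let $\kappa \geq 3$. Take a cycle $C$, the \emph{rim}, with distinct vertices $a_1,\ldots,a_{2\kappa}$ in this cyclic order; indices are read modulo $2\kappa$.
These vertices divide $C$ into \emph{segments} $P_1,\ldots,P_{2\kappa}$, where $P_i$ runs from $a_i$ to $a_{i+1}$.
Add a vertex $h$, the \emph{hub}, and edges $ha_i$, the \emph{spokes}.
The spoke $ha_i$ is \emph{red} if $i$ is odd and \emph{blue} if $i$ is even.
Finally, mark one edge of the rim.
We call the resulting graph $W$ a \emph{wheel}.

Let $\Aa(W)$ consist of
\begin{itemize}
\item the rim,
\item the cycles with two red spokes, and
\item the cycles with two blue spokes that avoid the marked edge.
\end{itemize}
The \emph{faces} of $W$ are the $2\kappa$ cycles $P_i \cup P_{i+1} \cup \{ha_i,ha_{i+2}\}$. Each is red or blue, according to its spokes.
Exactly one face is not in $\Aa(W)$, namely the blue face containing the marked edge.
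\end{example}

\begin{lemma} \label{lem:wheel}
Let $W$ be a wheel.
\begin{enumerate}
\item A theta with exactly two cycles in $\Aa(W)$ consists of the rim and two blue spokes.
\item No collection of cycles with the theta property contains precisely the same faces of $W$ as $\Aa(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Z$ and $Z'$ be the two cycles in $\Aa(W)$.
If neither has a blue spoke, or both have blue spokes, then every cycle of $Z \cup Z'$ is in $\Aa(W)$.
If one has red spokes and the other blue, then the hub has degree four in $Z \cup Z'$, so this graph is not a theta.
Thus one is the rim and the other has two blue spokes.

(2) Suppose $\Bb$ is such a collection.
By the theta property and induction, the symmetric difference of $j<\kappa$ consecutive faces of one colour, all in $\Bb$, is a cycle in $\Bb$.
Apply this to $\kappa-1$ red faces. The resulting cycle forms a theta with the last red face, and the third cycle of this theta is the rim. So the rim is in $\Bb$.
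Now apply it to the $\kappa-1$ blue faces that avoid the marked edge.
The resulting cycle forms a theta with the rim, and the third cycle is the blue face containing the marked edge.
So this face is in $\Bb$, a contradiction.
\end{proof}

We want a highly connected graph containing so many wheels that no small set of vertices meets them all.
The rim of each wheel must meet every cycle, and different wheels must not interfere with each other.
Fix $k \geq 1$ for the rest of the paper, and put
\[
c=20000k, \quad \kappa=65c+1, \quad g=16(\kappa+1), \quad D=2^{k+3}, \quad \beta=\frac{1}{50\kappa^2}.
\]

\subsection{The host graph}

We use the Ramanujan graphs of Lubotzky, Phillips, and Sarnak.

\begin{theorem}[\cite{LPS}] \label{thm:LPS}
Let $p$ and $q>p^8$ be primes congruent to $1$ modulo $4$, with $p$ a square modulo $q$.
There is a $(p+1)$-regular graph on $q(q^2-1)/2$ vertices, of girth at least $2\log_p q$, in which every adjacency eigenvalue but the largest has absolute value at most $2\sqrt p$.
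\end{theorem}

Let $p$ be a large prime congruent to $1$ modulo $4$, and let $q$ be the least prime congruent to $1$ modulo $4p^g$.
By quadratic reciprocity $p$ is a square modulo $q$.
By Linnik's theorem \cite{Linnik}, $q \leq (4p^g)^L$ for an absolute constant $L$.
Let $G=(V,E)$ be the graph of Theorem \ref{thm:LPS}. Write $n=|V|$ and $d=p+1$, and let $\gamma$ be the girth of $G$. Then
\begin{equation} \label{eq:parameters}
d^g \leq n \leq d^{2\gamma}, \qquad \gamma \geq 8(\kappa+1), \qquad n \leq d^{O(1)}.
\end{equation}
Here and below, asymptotic notation refers to $d \to \infty$ with $k$ fixed, and we assume that $d$ is sufficiently large.
For $X,Y \subseteq V$ let $e(X,Y)$ count the adjacent pairs in $X \times Y$.
The expander mixing lemma \cite[Section 9.2]{AS} gives
\begin{equation} \label{eq:mixing}
\bigl|\, e(X,Y)-d|X||Y|/n \,\bigr| \leq 2\sqrt{d|X||Y|}.
\end{equation}

\begin{lemma} \label{lem:expansion}
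\mbox{}
\begin{enumerate}
\item Deleting fewer than $d/3$ vertices leaves $G$ connected.
\item Let $0 \leq t \leq d/490$. If at most $1.1dt$ edges are deleted from $G$, then at most $1.2t$ vertices lie outside the largest component.
\end{enumerate}
\end{lemma}

\begin{proof}
If $|X| \leq n/2$, then $e(X,X) \leq 2d|X|/3$ by (\ref{eq:mixing}), so at least $d|X|/3$ edges leave $X$.
As $G$ is simple, a non-empty such set has at least $d/3$ neighbours outside itself. This proves (1).

For (2), let $A$ be the set of vertices outside the largest component.
Applying the same bound to each component in $A$ gives $d|A|/3 \leq 2.2dt$, so $|A| \leq 7t$.
At least $d|A|-|A|^2$ edges leave $A$, and all were deleted.
Hence $|A| \leq 1.1t+49t^2/d \leq 1.2t$.
\end{proof}

Since $d$ is even, Petersen's 2-factor theorem gives $G$ a $D$-regular spanning subgraph $J$.
By Mader's theorem that average degree $2^t$ forces a $K_t$-minor, $J$ has a $K_{k+3}$-minor. (See \cite{Diestel} for both results.)
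We set $J$ aside, and build our wheels in $G_0=G-E(J)$.

A graph is \emph{Hamilton-connected} if every two distinct vertices are the ends of a Hamilton path.
The following is a special case of a theorem of Hefetz, Krivelevich, and Szab\'o, obtained by taking their expansion parameter to be $12$ and strengthening both hypotheses.

\begin{theorem}[{\cite[Theorem 1.2]{HKS}}] \label{thm:HKS}
For sufficiently large $a$, a graph with $a$ vertices is Hamilton-connected provided that
\begin{itemize}
\item every set $X$ of at most $a/\sqrt{\log a}$ vertices has at least $12|X|$ neighbours outside $X$, and
\item every two disjoint sets of at least $a/\log a$ vertices are joined by an edge.
\end{itemize}
\end{theorem}

Call a set $A \subseteq V$ \emph{rich} if, in $G_0$, every vertex of $V$ has at least $\beta d$ neighbours in $A$.

\begin{lemma} \label{lem:rich}
Let $A$ be rich. Then $|A| \geq \beta n$, and $G_0[A]$ is Hamilton-connected and has $c+2$ disjoint cycles of length at most $3\log_2 n$.
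\end{lemma}

\begin{proof}
Put $a=|A|$. Counting edge ends gives $da \geq \beta dn$.
Suppose that $X \subseteq A$ has size at most $a/\sqrt{\log a}$ and has fewer than $12|X|$ outside neighbours in $G_0[A]$.
Let $Y$ consist of $X$ and these neighbours. By (\ref{eq:mixing}),
\[
\beta d|X| \leq e(X,Y) \leq 13d|X|^2/n+2\sqrt{13d}\,|X|=o(d)|X|,
\]
a contradiction.
If $X$ and $Y$ are disjoint sets of size $x=\lceil a/\log a \rceil$, then $e(X,Y) \geq x(\beta d/\log n-2\sqrt d\,)>Dx$.
So some edge between them is not in $J$, and Theorem \ref{thm:HKS} applies.

A graph of minimum degree at least three on at most $n$ vertices has a cycle of length at most $3\log_2 n$.
Deleting $c+1$ such cycles lowers each degree by only $o(d)$, so the cycles may be chosen greedily.
\end{proof}

\subsection{Blocks and cells}

Let $m=d^8$, and let $\Ss$ be the collection of $\kappa$-element subsets of $[m]=\{1,\ldots,m\}$. There will be one wheel for each $S \in \Ss$.

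For $S \in \Ss$, the set $[m]-S$ consists of at most $\kappa+1$ maximal intervals of integers. Let $I(S)$ be a longest one.
Divide $I(S)$ into $2\kappa$ parts whose sizes differ by at most one, and add each of the other maximal intervals to a different part.
This gives a partition of $[m]-S$ into sets $Q_1(S),\ldots,Q_{2\kappa}(S)$.
Each has size at least $m/(5\kappa^2)$, and each $Q_i(S)-I(S)$ is an interval or is empty.

A ball of radius three in $G$ has at most $d^4$ vertices, and $|\Ss| \leq d^{8\kappa} \leq n/d^4$.
So we may greedily choose vertices $h_S$, for $S \in \Ss$, at pairwise distance at least four. Call them \emph{hubs}, and call all other vertices \emph{ordinary}.

We shall partition the ordinary vertices into \emph{blocks} $V_1,\ldots,V_m$.
For each $S \in \Ss$ we shall also give each ordinary vertex an \emph{$S$-label} from $\{1,2,3,4\}$.
For $Q \subseteq [m]$ write $V_Q$ for the union of the blocks with indices in $Q$.
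The \emph{cells} of $S$ are the $8\kappa$ sets obtained by dividing each $V_{Q_i(S)}$ according to $S$-label.

\begin{lemma} \label{lem:blocks}
The blocks and labels may be chosen so that the following hold.
\begin{enumerate}
\item Every cycle of $G$ meets at least $\kappa+2$ blocks.
\item Every cell is rich.
\item For all distinct $S,S' \in \Ss$ and all $i,j \in \{1,2,3,4\}$, every block has a vertex with $S$-label $i$ and $S'$-label $j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the block and all the labels of each ordinary vertex independently and uniformly at random.
We show that each statement fails with probability $o(1)$.

(1) Let $\ell \geq \gamma$. By (\ref{eq:parameters}) there are at most $nd^\ell \leq d^{3\ell}$ cycles of length $\ell$, and $m^{\kappa+1} \leq d^\ell$.
Such a cycle has at least $3\ell/4$ ordinary vertices.
So it meets at most $\kappa+1$ blocks with probability at most
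\[
m^{\kappa+1}\left(\frac{\kappa+1}{m}\right)^{3\ell/4} \leq (\kappa+1)^\ell d^{-5\ell}.
\]
The total is at most $\sum_{\ell \geq \gamma}\bigl((\kappa+1)/d^2\bigr)^\ell=o(1)$.

(2) Each vertex is adjacent to at most one hub, so it has at least $d-D-1$ ordinary neighbours in $G_0$.
These fall in a given cell independently, each with probability at least $1/(20\kappa^2)$.
The expected number that do so is at least $2\beta d$.
By Chernoff's inequality \cite[Appendix A]{AS}, fewer than $\beta d$ do so with probability at most $e^{-\beta d/4}$.
There are only $d^{O(1)}$ choices of a vertex and a cell.

(3) There are at least $n/2$ ordinary vertices.
So for given $S$, $S'$, $i$, $j$ and a given block, the probability of failure is at most $(1-1/(16m))^{n/2} \leq e^{-d}$.
Again there are $d^{O(1)}$ choices.
\end{proof}

\subsection{The matroid}

Fix blocks and labels as in Lemma \ref{lem:blocks}, and let $S \in \Ss$.
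List the cells of $S$ as $A_1,\ldots,A_{8\kappa}$, where $A_{4(i-1)+j}$ is the set of vertices in $V_{Q_i(S)}$ with $S$-label $j$.
Working in $G_0$, choose a neighbour $x_t$ of $h_S$ in each $A_t$.
Then choose a neighbour $y_t \neq x_t$ of $x_{t+1}$ in each $A_t$, where $x_{8\kappa+1}=x_1$.
By Lemma \ref{lem:rich}, $G_0[A_t]$ has a Hamilton path from $x_t$ to $y_t$.
These paths and the edges $y_tx_{t+1}$ form a cycle $C_S$ with vertex set $V_{[m]-S}$.

Let $W_S$ be the wheel with rim $C_S$, hub $h_S$, and $a_i=x_{4i-3}$, with any edge of the rim marked.
Its segment $P_i$ visits all of $V_{Q_i(S)}$, in order of $S$-label, and then ends at $a_{i+1}$.
Let $\Aa$ consist of all cycles of $J$ together with the cycles in $\Aa(W_S)$ for all $S \in \Ss$.

\begin{lemma} \label{lem:separate}
Let $S \neq S'$, and let $Z$ and $Z'$ be cycles of $W_S$ and $W_{S'}$, respectively. Then $Z \neq Z'$, and $Z \cup Z'$ is not a theta.
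\end{lemma}

\begin{proof}
Suppose otherwise. Then either $Z=Z'$, or $Z \cap Z'$ is a path with at least one edge.
In both cases the common vertices of $Z$ and $Z'$ occur in the same cyclic order on the two cycles, up to reversal.

Let $xy$ be a common edge.
No hub lies in two wheels, so $x$ and $y$ are ordinary.
They are not both adjacent to hubs, because $G$ has no triangle and distinct hubs are at distance at least four.
Say $x$ is adjacent to no hub.
Then $x$ is an internal vertex of a segment $P$ of $W_S$ and of a segment $P'$ of $W_{S'}$.
Hence $P \subseteq Z$ and $P' \subseteq Z'$, and each of these segments visits the whole block containing $x$.

By Lemma \ref{lem:blocks}(3) this block has vertices $v_1,v_2,v_3,v_4$ whose $S$-labels are $1,2,3,4$ and whose $S'$-labels are $1,3,2,4$.
Their cyclic order is $v_1v_2v_3v_4$ on $Z$ and $v_1v_3v_2v_4$ on $Z'$, a contradiction.
\end{proof}

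No wheel shares an edge with $J$. So by Lemma \ref{lem:separate}, a cycle of $W_S$ is in $\Aa$ if and only if it is in $\Aa(W_S)$.
Moreover, if two cycles in $\Aa$ form a theta, then both lie in $J$ or both lie in the same wheel.

\begin{proposition} \label{prop:proper}
The collection $\Aa$ is proper.
\end{proposition}

\begin{proof}
Let $\Theta$ be a faulty theta. Since $J$ is pure, $\Theta$ lies in a wheel $W_S$.
By Lemma \ref{lem:wheel}(1) it consists of $C_S$ and two blue spokes.
By Lemma \ref{lem:blocks}(1), every cycle of $G$ meets at least two blocks with indices outside $S$, and so has at least two vertices on $C_S$.
In particular, {\scshape (p1)} holds.

We verify {\scshape (p2)} with $C=C_S$.
Suppose that a pure subgraph $K$ contains $C_S$, a blue spoke of $W_S$, and a cycle $Z \neq C_S$.
As $Z$ has two vertices on $C_S$, it contains a path $R$ for which $C_S \cup R$ is a theta.
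The two cycles of this theta that contain $R$ are in $\Aa$, and each forms a theta with $C_S$. So both are in $\Aa(W_S)$.
One of them contains the marked edge, so $R$ consists of two red spokes.
But now $K$ has a cycle of $W_S$ with one red and one blue spoke. This cycle is not in $\Aa$, a contradiction.
\end{proof}

From now on $M=M^+(G,\Aa)$, and $\rho$ is defined from $\Aa$ as in Section \ref{sec:proper}.
Every cycle of a wheel contains all the vertices of some cell, so every cycle of $G_0$ in $\Aa$ has length at least $\beta n$.
Lemma \ref{lem:rich} therefore gives:
\begin{equation} \label{eq:impure}
\text{every cell contains $c+2$ disjoint cycles that are not in $\Aa$.}
\end{equation}
In particular $G$ is impure, and $r(M)=n+1$.

\begin{proposition} \label{prop:properties}
The matroid $M$ is $(3k+2)$-connected. It has an $M(K_k)$-minor, no $U_{5,9}$-minor, and no $\PG(4,q)$-minor for any prime power $q$.
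\end{proposition}

\begin{proof}
The hypotheses of Lemma \ref{lem:connectivity} hold for $t=3k+2$, by Lemma \ref{lem:expansion}(1), (\ref{eq:parameters}), and (\ref{eq:impure}).
The remaining statements follow from Lemma \ref{lem:clique}, applied to $J$, and Lemma \ref{lem:excluded}.
\end{proof}

\section{On the matroids near $M$} \label{sec:distance}

Let us say that a matroid $N$ on $E$ is \emph{near} $M$ if $|r_N(X)-r_M(X)| \leq k$ for all $X \subseteq E$.
By (\ref{eq:sandwich}), such a matroid satisfies
\begin{equation} \label{eq:near}
|r_N(X)-\rho(X)| \leq k+1, \quad r_N(X) \geq r_G(X)-k, \quad |r(N)-(n+1)| \leq k .
\end{equation}
A \emph{model} for $M$ is a pair $(T,N')$ in which $T$ is a set of at most $c$ vertices of $G$, and $N'$ is a matroid with framework $G-T$ such that $|r_{N'}(X)-\rho(X)| \leq c$ for all $X \subseteq E(G-T)$.
We first show that $M$ has no model.
We then show that a representable or quasi-graphic matroid near $M$ would provide one.

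For a graph $H$ and a set $T$ of its vertices, $\delta_H(T)$ denotes the set of edges with at least one end in $T$, and $\delta_H(v)=\delta_H(\{v\})$.

\subsection{Forcing a wheel}

We use the following form of a theorem of Tardos and Kaiser on piercing unions of intervals, with the constant from Alon's proof.

\begin{theorem}[\cite{Alon}] \label{thm:intervals}
Let $\mathcal Q$ be a family of non-empty subsets of $[m]$, each a union of at most $j$ intervals.
If $\mathcal Q$ has no $\nu+1$ pairwise disjoint members, then some set of at most $2j^2\nu$ integers meets every member of $\mathcal Q$.
\end{theorem}

\begin{theorem} \label{thm:nomodel}
The matroid $M$ has no model.
\end{theorem}

\begin{proof}
Suppose $(T,N')$ is a model.
By Lemma \ref{lem:expansion}(1), $G-T$ is connected. Let $(\Bb,\Ll,\Ff)$ be the partition of its cycles given by Theorem \ref{thm:BFS}.
Call a face of one of our wheels \emph{wrong} if it lies in $G-T$ and belongs to exactly one of $\Aa$ and $\Bb$.

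\begin{claim}
There are no $2c+1$ disjoint wrong faces.
\end{claim}

\begin{proof}[Proof of Claim]
Otherwise there are disjoint wrong faces $Z_1,\ldots,Z_{c+1}$ that are all in $\Bb-\Aa$ or all in $\Aa-\Bb$. Let $X$ be their union.
In the first case $\rho(X)=|X|$ and $r_{N'}(X)=|X|-c-1$, a contradiction.

In the second case $\rho(X)=|X|-c-1$, so $r_{N'}(X)<|X|$, and the faces are not all in $\Ff$. Say $Z_1 \in \Ll$.
The face $Z_2$ contains all the vertices of some cell.
By (\ref{eq:impure}) this cell contains $c+2$ disjoint cycles outside $\Aa$. Let $Y$ be their union.
These cycles lie in $G-T$ and are disjoint from $Z_1$, so none is in $\Ff$.
Thus $r_{N'}(Y) \leq |Y|-c-1$ while $\rho(Y)=|Y|$, again a contradiction.
\end{proof}

For the face $Z$ of $W_S$ containing the segments $P_i$ and $P_{i+1}$, put
\[
Q(Z)=I(S) \cup Q_i(S) \cup Q_{i+1}(S) \cup Q_{i+2}(S).
\]
This set is a union of at most four intervals, it is disjoint from $S$, and $V(Z) \subseteq V_{Q(Z)} \cup \{h_S\}$.
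If $Q(Z)$ and $Q(Z')$ are disjoint, then $Z$ and $Z'$ belong to different wheels, and so are disjoint cycles.
By the claim and Theorem \ref{thm:intervals}, some set $S_0 \subseteq [m]$ of size at most $64c$ meets $Q(Z)$ for every wrong face $Z$.

Add to $S_0$ the indices of the blocks that meet $T$. Now $|S_0| \leq 65c<\kappa$, so more than $c$ members of $\Ss$ contain $S_0$.
Choose one, $S$, with $h_S \notin T$.
Then $W_S$ is a subgraph of $G-T$.
Each of its faces $Z$ has $Q(Z) \cap S_0=\emptyset$, so none is wrong.
Thus $\Bb$ contains precisely the same faces of $W_S$ as $\Aa(W_S)$, contrary to Lemma \ref{lem:wheel}(2).
\end{proof}

\subsection{Representability over a field}

\begin{proposition} \label{prop:linear}
No matroid near $M$ is representable over a field.
\end{proposition}

\begin{proof}
Suppose that $N$ is near $M$, and let $U$ be the row space of a matrix representing $N$.
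For $X \subseteq E$, the vectors of $U$ that vanish on $X$ form a space of dimension $r(N)-r_N(X)$.
For $T \subseteq V$ we have $r_M(E-\delta_G(T)) \leq n-|T|+1$.
So the vectors of $U$ supported in $\delta_G(T)$ form a space of dimension at least $|T|-2k$.
Let $T_0$ be a maximal set of vertices for which this space is zero. Then $|T_0| \leq 2k$.

Put $G_1=G-T_0$.
For each vertex $v$ of $G_1$, choose a non-zero $u_v \in U$ supported in $\delta_G(T_0+v)$, and let $X_v$ be the set of edges of $G_1$ on which $u_v$ is non-zero.
By the choice of $T_0$, the set $X_v$ is a non-empty subset of $\delta_{G_1}(v)$.
Call $v$ \emph{deficient} if $X_v \neq \delta_{G_1}(v)$.

Suppose there are $8k+6$ deficient vertices.
By (\ref{eq:parameters}) they induce a forest, so there is a set $T$ of $4k+3$ of them, no two adjacent.
Let $Y=E(G_1)-\bigcup_{v \in T}X_v$.
The sets $X_v$ with $v \in T$ are disjoint, so the corresponding vectors $u_v$ are linearly independent, and they vanish on $Y$.
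Hence $r_N(Y) \leq r(N)-(4k+3) \leq n-3k-2$.
On the other hand, $G_1-T$ is connected, and each vertex of $T$ is joined to it by an edge in $Y$.
So $r_G(Y) \geq n-2k-1$, and $r_N(Y) \geq n-3k-1$ by (\ref{eq:near}). This is a contradiction.

Let $T_1$ consist of $T_0$ and the deficient vertices, so $|T_1| \leq 10k+5$, and put $G_2=G-T_1$.
Let $N'$ be the matroid represented by the matrix whose rows are the restrictions to $E(G_2)$ of the vectors $u_v$ with $v \notin T_1$.
The column of an edge $vw$ is non-zero precisely in rows $v$ and $w$, so $G_2$ is a framework for $N'$.
As $G_2$ is connected, $r(N') \geq n-10k-6$.
The row space of this matrix is therefore a subspace of codimension at most $11k+7$ in the restriction of $U$ to $E(G_2)$.
Hence $0 \leq r_N(X)-r_{N'}(X) \leq 11k+7$ for all $X \subseteq E(G_2)$.
By (\ref{eq:near}), $(T_1,N')$ is a model, contrary to Theorem \ref{thm:nomodel}.
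\end{proof}

\subsection{Quasi-graphic matroids and their duals}

A framework for a matroid near $M$ is not assumed to have anything to do with $G$.
We first control its number of vertices.

\begin{lemma} \label{lem:framework}
Let $N$ be near $M$, and suppose that $K \in \{N,N^*\}$ is quasi-graphic. Then $K$ has a framework $H$ such that
\[
r(K) \leq |V(H)| \leq r(K)+6k+1,
\]
and $r_K(E-\delta_H(T)) \leq |V(H)|-|T|$ for all $T \subseteq V(H)$.
\end{lemma}

\begin{proof}
If $X$ is a union of components of $N$, then $r_N(X)+r_N(E-X)=r(N)$, so $X$ has $\lambda(X) \leq 3k$ in $M$.
Since $M$ is $(3k+2)$-connected, one of $X$ and $E-X$ has at most $3k$ elements.
Thus $N$, and so also $K$, has at most $6k+1$ components.
By Theorem \ref{thm:BFS}, each component of $K$ has a connected framework.
Their disjoint union $H$ is a framework for $K$ with at most $6k+1$ components.
All the inequalities now follow from Lemma \ref{lem:GGW}.
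\end{proof}

\begin{proposition} \label{prop:dual}
No matroid near $M$ is the dual of a quasi-graphic matroid.
\end{proposition}

\begin{proof}
Suppose that $N$ is near $M$ and $N^*$ is quasi-graphic. Let $H$ be the framework for $N^*$ given by Lemma \ref{lem:framework}.
Since $|E|=dn/2$, we have $|V(H)| \geq r(N^*) \geq |E|-(n+1+k) \geq 0.9|E|$.
At most $2|E|/3$ vertices of $H$ are incident with three or more edges.
So there is a set $T$ of $7k+2$ vertices of $H$ for which $X=\delta_H(T)$ has at most $14k+4$ elements. Now
\[
|X|-r_N(X)=r(N^*)-r_{N^*}(E-X) \geq |T|-(6k+1)=k+1 .
\]
But $|X|<\gamma$, so $X$ is a forest of $G$ and $r_M(X)=|X|$. This contradicts the fact that $N$ is near $M$.
\end{proof}

\begin{proposition} \label{prop:qg}
No matroid near $M$ is quasi-graphic.
\end{proposition}

\begin{proof}
Suppose that $N$ is quasi-graphic and near $M$, and let $H$ be the framework for $N$ given by Lemma \ref{lem:framework}.
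Then $n+1-k \leq |V(H)| \leq n+7k+2$.
For $T \subseteq V(H)$, let $G_T$ be the spanning subgraph of $G$ obtained by deleting the edges in $\delta_H(T)$.
By Lemma \ref{lem:framework} and (\ref{eq:near}), $r_G(E(G_T)) \leq n+8k+2-|T|$. That is,
\begin{equation} \label{eq:components}
\text{$G_T$ has at least $|T|-8k-2$ components.}
\end{equation}

Call a vertex $w$ of $H$ \emph{light} if $|\delta_H(w)| \leq 1.1d$, and \emph{heavy} otherwise.
A light vertex $w$ is \emph{matched} to a vertex $v$ of $G$ if $\delta_G(v) \subseteq \delta_H(w)$.
It is \emph{stray} if it is matched to no vertex.
Put $f=150(8k+3)$.

\begin{claim}
There are fewer than $f$ stray vertices.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose $T^*$ is a set of $f$ stray vertices.
For $T \subseteq T^*$, let $i(T)$ be the number of isolated vertices of $G_T$.
By Lemma \ref{lem:expansion}(2), at most $1.2|T|$ vertices lie outside the largest component of $G_T$.
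So $G_T$ has at most $1+i(T)+0.6|T|$ components, and (\ref{eq:components}) gives
\begin{equation} \label{eq:isolated}
0.4|T| \leq 8k+3+i(T).
\end{equation}

Choose $T$ at random, including each member of $T^*$ independently with probability $1/40$.
Only the isolated vertices of $G_{T^*}$ can be isolated in $G_T$, and there are at most $1.2f$ of them.
Let $v$ be one, and fix an edge $e \in \delta_G(v)$.
For each end $w$ of $e$ in $H$ that lies in $T^*$, fix an edge $e_w \in \delta_G(v)-\delta_H(w)$; this is possible because $w$ is stray.
If $v$ is isolated in $G_T$, then $T$ contains such an end $w$ and also an end of $e_w$ in $H$.
So $T$ contains one of at most four fixed pairs of distinct vertices. This has probability at most $4/40^2$.

The expectation of $i(T)$ is therefore at most $0.003f$, while that of $0.4|T|$ is $0.01f$.
By (\ref{eq:isolated}), $0.007f \leq 8k+3$, contrary to the choice of $f$.
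\end{proof}

A light vertex is matched to at most one vertex of $G$, since two vertices of $G$ are together incident with at least $2d-1$ edges.
Nor can two vertices of $H$ be matched to the same vertex $v$.
If they were, $\delta_G(v)$ would be a set of parallel edges of $H$, and so would have rank at most two in $N$, whereas it has rank $d$ in $M$.

Let $a$ be the number of matched vertices of $H$, and $a'$ the number of heavy ones.
Each edge is in at most two of the sets $\delta_H(w)$, so $da+1.1da' \leq 2|E|=dn$. Thus $a' \leq (n-a)/1.1$.
By the claim, $a+a'+f \geq |V(H)| \geq n-k$. Hence
\[
n-a \leq a'+f+k \leq (n-a)/1.1+f+k,
\]
and so $n-a \leq 11(f+k) \leq c$.

Let $T_1$ be the set of the $n-a$ vertices of $G$ to which no vertex is matched.
For $v \in V-T_1$, let $w(v)$ be the vertex of $H$ matched to $v$.
If $uv$ is an edge of $G-T_1$, then in $H$ it is incident with the distinct vertices $w(u)$ and $w(v)$.
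So the map $v \mapsto w(v)$ identifies $G-T_1$ with a subgraph of $H$, and $G-T_1$ is a framework for $N'=N|E(G-T_1)$.
By (\ref{eq:near}), $(T_1,N')$ is a model, contrary to Theorem \ref{thm:nomodel}.
\end{proof}

All the parts of the main theorem are now in place.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the matroid $M=M^+(G,\Aa)$ of Section \ref{sec:examples}, which exists by Theorem \ref{thm:matroid} and Proposition \ref{prop:proper}.
It has $dn/2 \geq 2k$ elements.
Statements (1) and (2) follow from Proposition \ref{prop:properties}.
Statement (3) follows from Propositions \ref{prop:linear}, \ref{prop:dual}, and \ref{prop:qg}.
\end{proof}

\end{document}
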